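\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
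\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[Foliations of non-Clifford type]{Isotypical singular Riemannian foliations of non-Clifford type are homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an isotypical component of an infinitesimal singular Riemannian foliation is homogeneous as soon as its Jordan algebra of quadratic basic polynomials has rank at least three. The bound is sharp, and the result settles a problem left open by Mendes and Radeschi. We also show that an infinitesimal foliation comes from a group action if and only if it can be doubled.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{infinitesimal foliation} is a singular Riemannian foliation $\F$ of a Euclidean space $V$, with closed connected leaves, one of which is the origin. Such foliations are the local models of closed singular Riemannian foliations \cite{Molino,MRslice}. The first examples are the orbit decompositions of representations of compact connected groups, called \emph{homogeneous}. There are also inhomogeneous examples, built from Clifford systems \cite{FKM,Radeschi14}. A central problem is to decide when a foliation must be homogeneous.

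The classical answers restrict the geometry of the leaves. Thorbergsson \cite{Thorbergsson} proved that irreducible \emph{polar} foliations of rank at least three are homogeneous. \emph{Regular} foliations of spheres are homogeneous, except for the octonionic Hopf fibration \cite{GromollGrove,LytchakWilking}. Foliations with leaves of dimension at most three are homogeneous as well \cite{Radeschi12}.

Mendes and Radeschi \cite{MR} introduced an invariant of a different kind: the quadratic basic polynomials of $\F$ form a Jordan algebra $J(\F)$. Its simple ideals decompose $V$ into \emph{isotypical components}. Each component is an orthogonal sum of $k$ irreducible invariant subspaces, where the \emph{multiplicity} $k$ is the rank of the corresponding ideal. For $k\leq 2$ this ideal is $\R$ or a spin factor, and so it is spanned by the identity and a possibly empty Clifford system. For $k\geq 3$ it is $H_k(\R)$, $H_k(\C)$ or $H_k(\HH)$, and we say that the component has \emph{non-Clifford type}.

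The coarser partition cut out by $J(\F)$ is classified in \cite{MR}. The foliation $\F$ itself is not determined there, and the existence of inhomogeneous foliations of non-Clifford type is left open \cite[Section 4]{MR}. Our main result shows that there are none.

\begin{maintheorem}[Homogeneity]\label{MT:main}
The restriction of an infinitesimal foliation to an isotypical component of multiplicity $k\geq3$ is homogeneous. It is the orbit decomposition of $k$ copies of an irreducible representation of a compact connected Lie group.
\end{maintheorem}

This is an analogue of Thorbergsson's theorem, with the rank of the Jordan algebra in place of the rank of the Weyl group. Nothing is assumed about the dimension of the leaves, the singularities, or the curvature of the leaf space. The bound is sharp, because Clifford foliations have multiplicity two and most of them are inhomogeneous \cite{Radeschi14}.

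The hypothesis can be read off from the leaf space, whose metric determines $J(\F)$ \cite[Section 6]{MR}. For example, let $W$ be a non-trivial irreducible representation of a compact connected group $G$, and let $k\geq 3$. Then every infinitesimal foliation without trivial factors whose leaf space is isometric to $W^k/G$ is homogeneous.

To state the remaining results, we call an infinitesimal foliation $\F$ of $W^k$ a \emph{$k$-fold foliation over $W$} if all the inner products $\langle x_i,x_j\rangle$ are basic. We write $\F^j$ for its restriction to $W^j\subset W^k$. An isotypical component of multiplicity $k$ is a $k$-fold foliation with $\F^1$ irreducible.

\begin{maintheorem}[Doubling]\label{MT:doubling}
An infinitesimal foliation of $W$ is homogeneous if and only if it equals $\F^1$ for some $2$-fold foliation $\F$ over $W$. More generally, if $\F$ is $k$-fold and $2j\leq k$, then $\F^j$ is homogeneous.
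\end{maintheorem}

In particular, an inhomogeneous irreducible foliation can only occur with multiplicity one. The closest earlier result is a sufficient condition for homogeneity in terms of generalized polarizations \cite[Section 5.4]{MRmax}.

Theorem \ref{MT:doubling} attaches a representation to every $k$-fold foliation with $k\geq2$. For an orthogonal representation $W$ of a compact Lie algebra $\g$, put $q_W(\xi)=-\tr_W(\xi^2)$, and let $q_\g$ be the same form for the adjoint representation. The next theorem allows reducible $W$, and it also applies to Clifford type.

\begin{maintheorem}[Large representations]\label{MT:large}
Let $\F$ be a $k$-fold foliation over $W$, and let $\g\subset\so(W)$ be the Lie algebra of Killing fields tangent to $\F^1$. Then $\F$ is homogeneous if $k=2$ and $q_W\geq q_\g$, or if $k\geq3$ and $2q_W\geq q_\g$.
\end{maintheorem}

At the other extreme, the leaves of $\F^1$ are the spheres about the origin. This is the case for all Clifford foliations.

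\begin{maintheorem}[Spheres]\label{MT:spheres}
Let $\F$ be a $k$-fold foliation with $k\geq3$, such that the leaves of $\F^1$ are the spheres about the origin. Then $\F$ is homogeneous.
\end{maintheorem}

We do not classify the components of multiplicity one or two, nor the ways in which different isotypical components can be coupled.

The proofs start from the linearization of vector fields tangent to the leaves, a technique from \cite{Molino,MRslice}. In a $k$-fold foliation, the normal space of a leaf in $W$ contains $k-1$ further copies of $W$. Linearization therefore produces Killing fields on all of $W$. These depend on the base point, and the work consists in removing this dependence. For large representations we use the index of Andreev, Vinberg and Elashvili \cite{AVE}. For small ones, inhomogeneity would reduce the structure group of a sphere, and we apply theorems of Adams \cite{Adams} and Leonard \cite{Leonard}. Structure groups of spheres were used in a similar spirit by Gromov \cite{Gromov} for Banach's isometric subspace problem.

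Section \ref{S:slices} develops the linearization and proves Theorem \ref{MT:doubling}. Theorems \ref{MT:large} and \ref{MT:spheres} are proved in Sections \ref{S:large} and \ref{S:spheres}. Section \ref{S:tensor} treats tensor products, and Section \ref{S:main} completes the proof of Theorem \ref{MT:main}. Appendix \ref{A:groups} states the facts about compact groups and spheres that we use.

\section{Slices along invariant subspaces}\label{S:slices}

Let $(V,\F)$ be an infinitesimal foliation. We write $x\sim y$ for points in the same leaf, and $T_x\F$ for the tangent space of the leaf $L_x$. A subspace is \emph{invariant} if it is a union of leaves. We view the elements of $J(\F)$ as symmetric endomorphisms. We need the following facts from \cite{LytchakRadeschi} and \cite[Sections 2, 4, 5]{MR}.
\begin{itemize}
\item Basic polynomials separate the leaves. They are closed under the Laplacian and under the product $\langle\nabla f,\nabla h\rangle$.
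\item If $V_1$ is invariant, then so is $V_2=V_1^\perp$, and the maps $(x,y)\mapsto(x,\lambda y)$, $\lambda\in\R$, take leaves onto leaves. Hence the basic polynomials are bigraded, and the two operations above may be applied in $y$ alone.
\item Elements of $J(\F)$ take leaves onto leaves, and their eigenspaces are invariant.
\item The vectors $u$ with $\langle u,\cdot\rangle$ basic are the point leaves. They form the \emph{fixed space} of $\F$, which splits off as a trivial factor and is stable under $J(\F)$.
\end{itemize}

A property is \emph{generic} if it holds outside a proper algebraic subset. All properties below are semialgebraic, so this is the same as holding almost everywhere.

Let $G_\F$ be the identity component of the group of linear isometries that preserve each leaf, and let $\g_\F$ be its Lie algebra. We say that subgroups of $G_\F$ are \emph{tangent} to $\F$. The foliation is homogeneous if and only if $T_x\F=\g_\F x$ for generic $x$. We say that $\F$ \emph{refines} a group action if each leaf lies in an orbit. This too can be checked at generic points.

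\begin{lemma}[Linearization]\label{L:linear}
Let $V=V_1\oplus V_2$ be an orthogonal sum of invariant subspaces, and let $x\in V_1$.
\begin{enumerate}[a)]
\item The connected components of the intersections of the leaves with $\{x\}\times V_2$ form an infinitesimal foliation $\F_x$ of $V_2$.
\item For each $u\in T_x\F$ there is a smooth vector field tangent to $\F$ of the form $(x',y)\mapsto(Y(x'),K(x')y)$, with $Y(x)=u$ and $K(x')\in\so(V_2)$.
\item The pairs $(x',g)\in L_x\times\OO(V_2)$ such that $(x',gy)\sim(x,y)$ for all $y$ form a principal bundle over $L_x$. Its structure group has identity component $G_{\F_x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The normal space of $L_x$ at $x$ contains $V_2$ as an invariant subspace of the slice foliation \cite{Molino,MRslice}. Near the origin of $V_2$ the slice foliation agrees with $\F_x$, and both are invariant under scaling. This proves (a).

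Extend $u$ to a smooth field $(Y_1,Y_2)$ tangent to $\F$. Then $Y_2(x',0)=0$, and the fields
\[(Y_1(x',\lambda y),\ \lambda^{-1}Y_2(x',\lambda y))\]
are tangent to $\F$. Their limit as $\lambda\to0$ has the form required in (b). It annihilates all basic polynomials, so its flow preserves each leaf. Since $|y|^2$ is basic, $K(x')$ is skew. The flows of these fields are linear in $y$, and they provide the local sections needed for (c).
\end{proof}

We call the maps $g$ in (c) \emph{transports}. Over a simply connected submanifold of $L_x$, the bundle of transports reduces to $G_{\F_x}$.

Now let $\F$ be $k$-fold over $W$. Every real $k\times k$ matrix is a product of symmetric ones, so it takes leaves of $W\otimes\R^k$ onto leaves. Thus basic polynomials remain basic after linear substitutions of the vector variables, and after polarization. Isometries that preserve all $\langle x_i,x_j\rangle$ act diagonally. Hence we may write
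\[\so(W)\supset\g_{\F^1}\supset\g_{\F^2}\supset\dots\supset\g_\F.\]
For $P\in W^j$ with $1\leq j<k$, the slice $\F_P$ is a $(k-j)$-fold foliation over $W$. We write $\F_P^1$ for $(\F_P)^1$, and define
\[\g(P)=\{K\in\so(W)\mid (KP,KQ)\in T_{(P,Q)}\F\text{ for all }Q\in W^{k-j}\}.\]

\begin{lemma}\label{L:gP}
We have $\g(P)\subset\g_{\F^{k-j}}$. Evaluation at $P$ gives an exact sequence
\[0\longrightarrow\g_{\F_P}\longrightarrow\g(P)\longrightarrow T_P\F^j\longrightarrow0,\]
and $T_{(P,Q)}\F=\g(P)\cdot(P,Q)+T_Q\F_P$. If $\F_P$ is homogeneous, the last summand may be omitted.
\end{lemma}
\begin{proof}
The inclusion follows by projecting to $W^{k-j}$. Apply Lemma \ref{L:linear}(b) to $W^j\oplus W^{k-j}$. The linear part $K(P)$ preserves the inner products among the entries of $Q$. It therefore acts diagonally, by some $K\in\so(W)$. The inner products between entries of $P$ and entries of $Q$ are basic too, so $\langle u_i,y\rangle+\langle x_i,Ky\rangle=0$ for all $y$. Hence $u=KP$, and evaluation is surjective. The same computation with $u=0$ identifies the kernel. The formula for the tangent space follows from surjectivity.
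\end{proof}

In particular, the transports produced by flows lie in $G_{\F^{k-j}}$, and such a transport $g$ lies over the point $gP$.

\begin{proof}[Proof of Theorem \ref{MT:doubling}]
If $2j\leq k$, then $\g(P)\subset\g_{\F^{k-j}}\subset\g_{\F^j}$ for $P\in W^j$. By Lemma \ref{L:gP}, $T_P\F^j=\g_{\F^j}P$. Conversely, the orbits of a compact connected group acting diagonally on $W^2$ form a $2$-fold foliation.
\end{proof}

For $j=1$, transports can be chosen to work on a whole normal space.

\begin{lemma}\label{L:normal}
Let $\F$ be $k$-fold with $k\geq2$, and let $G=G_{\F^1}$. Let $\nu_p\subset W$ be the normal space at $p$ of the orbit $Gp$. Then
\[\{g\in G\mid gX\sim X\text{ for all }X\in\nu_p\times W^{k-1}\}\]
is a principal subbundle of $G\to Gp$.
\end{lemma}
\begin{proof}
Take a linearized field, given by a smooth map $x\mapsto K(x)\in\g(x)$. By the Homothetic Transformation Lemma \cite[Lemma 6.2]{Molino}, the homotheties
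\[(p'+v,Q)\mapsto(p'+\lambda v,\lambda Q),\qquad p'\in Gp,\quad v\in\nu_{p'},\quad 0<\lambda\leq1,\]
take leaves to leaves near $Gp\times\{0\}$. They commute with $G$. The Killing field $K(p'+\lambda v)$ is tangent to $\F$ at $(p'+\lambda v,\lambda Q)$, and hence also at $(p'+v,Q)$. Letting $\lambda\to0$, we get
\[\langle K(p')X,\nabla f(X)\rangle=0\]
for all basic polynomials $f$ and all $X$ in an open subset of the vector space $\nu_{p'}\times W^{k-1}$. The identity is polynomial in $X$, so it holds on the whole space. Therefore the solution of $\dot g=K(gp)g$, $g(0)=1$, stays in the set in question. This gives local sections. The fibres are cosets of the fibre over $p$, which is a closed subgroup of $G_p$.
\end{proof}

For $\K=\R,\C,\HH$ respectively, we write $\U_\K(d)$ for $\SO(d)$, $\U(d)$, $\Sp(d)$. We write $C_d$ for $\SO(d)$, $\SU(d)$, $\Sp(d)$, and $\fc_d$ for its Lie algebra.

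\begin{lemma}\label{L:regroup}
Let $\F$ be $l$-fold over $U\oplus(\K^d)^b$, with $b\geq2$. Suppose that $\F^1$ fixes $U$, and that its restriction to $(\K^d)^b$ is $b$-fold. Suppose also that the $\K$-valued Hermitian product of two distinct entries is basic. Then $\F$ is the product of a trivial foliation and an $lb$-fold foliation over $\K^d$ that refines the action of $\U_\K(d)$. If moreover $C_d$ is tangent to $\F$, then $\F$ is homogeneous.
\end{lemma}
\begin{proof}
The real inner products that are assumed to be basic generate the Jordan algebra $H_{lb}(\R)$. By linear substitution, all Hermitian products are then basic. For the last claim, note that the generic orbits of $C_d$ and $\U_\K(d)$ differ in dimension by at most one.
\end{proof}

\section{Large representations}\label{S:large}

We begin with a criterion for $\g(P)$ to be independent of $P$.

\begin{lemma}[Exchange]\label{L:exchange}
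Let $\F$ be $k$-fold, let $1\leq j<k$, and let $\fa\subset\so(W)$ be a subalgebra. Suppose that $\F_P$ is homogeneous and $\g(P)\subset\fa$ for generic $P\in W^j$. Suppose also that the stabilizer in $\fa$ of a generic point of $W^{j+1}$ is contained in $\g_\F$. Then $\F$ is homogeneous.
\end{lemma}
\begin{proof}
Let $X\in W^{j+1}$ be generic, and obtain $P$ by omitting any one entry of $X$. By Lemma \ref{L:gP}, $T_X\F^{j+1}=\g(P)X$. Since $\fa_X\subset\g_\F\subset\g(P)$, we have
\[\g(P)=\{\xi\in\fa\mid \xi X\in T_X\F^{j+1}\}.\]
The right side does not depend on the omitted entry. Exchanging entries one at a time, we find that $\g(P)$ is generically constant. It therefore equals $\g_\F$, and Lemma \ref{L:gP} finishes the proof.
\end{proof}

The next lemma is elementary. For general results on foliations by tori, see \cite{GalazRadeschi}.

\begin{lemma}\label{L:planes}
If $V$ is an orthogonal sum of invariant subspaces of dimension at most two, then $\F$ is homogeneous.
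\end{lemma}
\begin{proof}
Invariant lines are trivial factors, so assume that $V=\C^r$ with invariant coordinate planes. At a generic point $X$ we have $T_X\F=\fk(X)X$ for a unique subspace $\fk(X)$ of the Lie algebra of $\U(1)^r$. We use induction on $r$, the case $r\leq1$ being clear.

Write $X=(x,y)\in\C\oplus\C^{r-1}$. The slice $\F_x$ is homogeneous by induction. Its Killing fields and the maps $K(x)$ of Lemma \ref{L:linear} preserve each $|y_i|^2$, so they lie in $\fu(1)^{r-1}$. Hence $\fk(X)$ depends only on the first coordinate. In the same way it depends only on the second, so it is constant.
\end{proof}

\begin{lemma}\label{L:toric}
Let $\F$ be $k$-fold over $W$ with $k\geq2$, and let $\fl=\g_{\F^1}$. If $q_W\geq q_\fl$ on $\fl$, then $\F_y$ is homogeneous for generic $y\in W$.
\end{lemma}
\begin{proof}
By Theorem \ref{MT:doubling}, $\F^1$ is the orbit decomposition of $L=G_{\F^1}$. For an $L$-invariant polynomial $f$, the homogeneous parts of $z\mapsto f(y+z)$ are $\F_y^1$-basic. So the fixed space $U$ of $\F_y^1$ contains the gradients $\nabla f(y)$, which span $\nu_y$. Moreover $\Hess f(y)\in J(\F_y^1)$. Thus $U^\perp\subset\fl y$ is a sum of eigenspaces $E_\lambda$ of $\Hess f(y)|_{U^\perp}$, and these are invariant subspaces. By Lemma \ref{L:planes}, it suffices to show that $\dim E_\lambda\leq2$ when $v=\nabla f(y)$ is generic in $\nu_y$.

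If $\xi y\in E_\lambda$ with $\xi\in\fl$, then equivariance gives $\xi v=\Hess f(y)\xi y=\lambda\xi y$. Hence $E_\lambda\subset\fl_py$, where $p=v-\lambda y$. Note that $y\in\nu_p$, because $p\in\nu_y$.

We now count dimensions, as in \cite{LytchakThorbergsson}. Let $c=\dim W/L$, and consider an orbit-type stratum whose image in $W/L$ has dimension $c'$. The triples $(p,y,\lambda)$ with $p$ in this stratum and $y\in\nu_p$ form a set of dimension $\dim W+c'+1$. The pairs $(y,v)$ form a set of dimension $\dim W+c$. So for generic $(y,v)$, the point $p$ lies in a stratum with $c'\geq c-1$. If $E_\lambda\neq0$, the slice representation at $p$ is therefore the sum of a trivial representation and a representation $\R^{m+1}$ that is transitive on $S^m$. Here $m\geq\dim E_\lambda$.

Suppose that $m\geq3$. By Theorems \ref{T:transitive} and \ref{T:index}, there is $\xi\in\fl_p$ with $q_{\R^{m+1}}(\xi)<q_{\fl_p}(\xi)$. Up to trivial summands, the $\fl_p$-module $W$ is $\fl/\fl_p\oplus\R^{m+1}$. Hence
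\[q_W(\xi)=q_\fl(\xi)-q_{\fl_p}(\xi)+q_{\R^{m+1}}(\xi)<q_\fl(\xi),\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:large}]
A principal isotropy algebra $\mathfrak h$ of $W^l$ acts trivially on the normal space of the orbit. Therefore
\begin{equation}\label{E:index}
l\,q_W=q_\g-q_{\mathfrak h}\quad\text{on }\mathfrak h.
\end{equation}
Suppose that $k=2$ and $q_W\geq q_\g$. By \eqref{E:index}, the generic stabilizer in $\g$ of a point of $W^2$ is zero. Apply Lemma \ref{L:toric}, and then Lemma \ref{L:exchange} with $j=1$ and $\fa=\g$.

Suppose that $k\geq3$ and $2q_W\geq q_\g$, and let $x\in W$ be generic. Lemma \ref{L:gP}, applied to $\F^2$, shows that $\fl=\g_{\F_x^1}$ lies in the stabilizer $\g_x$. By \eqref{E:index},
\[q_\fl\leq q_{\g_x}=q_\g-q_W\leq q_W\quad\text{on }\fl.\]
By Lemma \ref{L:toric} for the $(k-1)$-fold foliation $\F_x$, the slice $\F_{(x,y)}$ is generically homogeneous. The generic stabilizer of a point of $W^3$ is zero by \eqref{E:index}. So Lemma \ref{L:exchange} applies with $j=2$.
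\end{proof}

\section{Foliations over spheres}\label{S:spheres}

In this section $\F$ is as in Theorem \ref{MT:spheres}, and $G=G_{\F^2}$. On $\HH^n$ we write $\omega(x,y)=\im(x^*y)$. The letter $Z$ stands for one of the groups $1$, $\U(1)$, $\Sp(1)$, acting on $\HH^n$ by right multiplication.

\begin{lemma}[Pairs]\label{L:pairs}
The foliation $\F^2$ is the orbit decomposition of $G$, and $G$ is one of $\SO(n)$, $\U(n)$, $\Sp(n)Z$, $\Spin(9)$.
\end{lemma}
\begin{proof}
Since $\g(x)\subset\g_{\F^2}$, the group $G$ is transitive on the unit sphere. So it contains one of the groups $G_0$ listed first in Theorem \ref{T:transitive}. Fix a unit vector $x$. By Theorem \ref{MT:doubling}, $\F_x^1$ is the orbit decomposition of a connected group $L\subset\SO(x^\perp)$ containing $(G_0)_x$. The leaves of $\F^2$ over the unit sphere are the sets $G_0\cdot(\{x\}\times Ly)$.

If $G_0$ is $\SO(n)$, $G_2$ or $\Spin(7)$, then $L$ is transitive on spheres, and $\F^2$ is given by $\SO(W)$. If $G_0$ is $\Spin(9)$, or $\SU(n)$ with $n\geq3$, then $(G_0)_x$ has cohomogeneity one on the unit sphere of $x^\perp$. So $L$ either has the same orbits or is transitive, and $\F^2$ is given by $\Spin(9)$, $\U(n)$ or $\SO(W)$. If $G_0=\Sp(1)$, then $L\subset\SO(3)$, and $\F^2$ is given by some $\Sp(1)Z$.

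Let $G_0=\Sp(n)$ with $n\geq2$, and assume that $L$ is not transitive. Its orbits then have dimension at most $4n-3$. Write $y\in x^\perp$ as $y=xw+e$, with $w\in\im\HH$ and $e\in\HH^{n-1}$. An $L$-invariant polynomial has the form $f=\sum_i|y|^{2i}f_i(w)$. For $e\neq0$, the space $\HH^{n-1}\cap e^\perp$ is tangent to $Ly$, and $\Hess f$ acts on it by the scalar
\[2\sum_i i\,|y|^{2i-2}f_i(w).\]
This space has dimension $4n-5$, which is more than half of $\dim Ly$. The scalar is thus the eigenvalue of largest multiplicity of the Hessian restricted to the tangent space of the orbit. Hence it is $L$-invariant. Repeating this, we see that every $f_i$ is invariant.

Let $R\subset\im\HH$ be the span of the gradients of all invariants that depend only on $w$. It is an $L$-invariant subspace, and the invariants of $L$ are generated by $|y|^2$ and the invariants of $L|_R$. If $\dim R=1$, then $\F^2$ is given by $\U(2n)$. If $\dim R=3$, it is given by some $\Sp(n)Z$.

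Suppose that $\dim R=2$, say $R=\{w_3=0\}$. Then $D_x(z)=\omega_1(x,z)^2+\omega_2(x,z)^2$ is basic on $W^2$. View $D_x$ as a symmetric endomorphism. On $W^3$, take the inner product of the $z$-gradients of $D_x(z)$ and $D_y(z)$, and apply the Laplacian in $z$. This shows that
\[\tr(D_xD_y)=2\langle x,y\rangle^2+2\omega_3(x,y)^2\]
is basic. So $w_3^2$ is $L$-invariant, which contradicts the definition of $R$.

Finally, $G$ is the largest connected group with these orbits on $W^2$. Theorem \ref{T:transitive} identifies it as one of the stated groups.
\end{proof}

\begin{lemma}\label{L:refine}
If $G\neq\Spin(9)$, then $\F$ refines the action of $G$.
\end{lemma}
\begin{proof}
For $G=\U_\K(n)$, all Hermitian products are basic. Let $G=\Sp(n)Z$ with $Z\neq1$, and let $\omega'$ be the component of $\omega$ on which $Z$ acts non-trivially. It suffices to show that the functions $\langle\omega'(x_1,x_2),\omega'(x_3,x_4)\rangle$ are basic, where repeated variables are allowed.

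Four vectors define a quadratic form $\beta=|\omega'|^2$ on $\Lambda^2\R^4$, of rank at most three. Its values on decomposable elements are basic. Along a leaf, $\beta$ can therefore change only to $\beta+t\operatorname{Pf}$, where $\operatorname{Pf}$ is the Pfaffian. The Pfaffian is non-degenerate, so the rank condition allows only finitely many $t$. Since leaves are connected, $\beta$ is constant on them.
\end{proof}

\begin{proposition}\label{P:classical}
If $G\neq\Spin(9)$, then $\F$ is homogeneous.
\end{proposition}
\begin{proof}
Write $W=\K^n$, where we regard $\Sp(1)\U(1)$ as $\U(2)$ and $\Sp(1)\Sp(1)$ as $\SO(4)$. Assume that $\F$ is not the orbit decomposition of $G$. Let $j\geq3$ be minimal such that $\F^j$ is not. Take a generic $P=(x_1,\dots,x_{j-1})$, and let $\K^d$ be the orthogonal complement of its $\K$-span. Then $\F_P^1$ strictly refines the action of $G_P^0$. By Lemma \ref{L:refine}, transports respect every family of subspaces that depends $G$-equivariantly on $P$.

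\emph{Step 1: $\dim_\R\K^d\geq2$, and the unit sphere of $\K^d$ is not a leaf of $\F_P^1$.}
This is clear if $G_P^0=\U_\K(d)$. The only other case is $G=\Sp(n)\Sp(1)$ and $j=3$, where $G_P^0=\Sp(d)\cdot S^1$. The circle acts on the $\HH$-span of $P$.

In that case, rotate $w=\omega(x_1,x_2)$ in $\im\HH$, keeping $x_1$ and the other components of $x_2$ fixed. This gives a $2$-sphere in the leaf of $P$. Over it, the planes $x_1\cdot(\im\HH\cap w^\perp)$ form the non-trivial bundle $TS^2$. By Lemma \ref{L:linear}(c), $\F_P^1$ does not fix such a plane. So its generic leaves in the span of $P$ are circles, and strict refinement forces $d\geq1$.

Suppose that the spheres in $\HH^d$ were leaves. A generic leaf of $\F^1_P$ would then be a closed hypersurface in $S^1\times S^{4d-1}$ that submerses onto both factors. It would be diffeomorphic to $S^{4d-1}$, which admits no submersion to $S^1$. This proves Step 1. In particular $d=n-j+1$.

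\emph{Step 2: $d$ is odd.}
Rotate the component of $x_{j-1}$ orthogonal to the $\K$-span of the earlier vectors. This gives a copy of the unit sphere of $\K^{d+1}$ in the leaf of $P$. Over it, the spaces $\K^d$ form the bundle of $\K$-hyperplanes tangent to the sphere. By Step 1, Lemma \ref{L:linear}(c) and Lemma \ref{L:section}, this bundle has a nowhere zero section. Together with the Hopf fields, we obtain $\dim_\R\K$ independent vector fields on the sphere. For even $d$ this contradicts Theorem \ref{T:adams}.

\emph{Step 3: either $\K=\C$ and $d=1$, or $\K=\R$ and $d=5$.}
Let $P'=(x_1,\dots,x_{j-2})$. At least two copies of $W$ remain, so $\g(P')\subset\g_{\F^2}$. Hence the transports that lie in $G$ form a subbundle of $G\to GP'$, whose group has identity component $G_{\F_{P'}}$. Apply Lemma \ref{L:leonard} to the sphere $C_{d+2}/C_{d+1}$ obtained by rotating $x_{j-2}$. Since $d+1$ is even, $C_{d+1}$ is tangent to $\F_{P'}$ unless $C_{d+1}=\SO(6)$. Then $C_d$ is tangent to $\F_P$. This contradicts Step 1 unless $C_d=\SU(1)$.

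\emph{Step 4: the case $\K=\C$, $d=1$.}
Here $j=n$, and $\F_P$ is trivial. Let $K\in\g(P)$, and choose $K_0\in\fu(n)$ with $K_0P=KP$. By Lemma \ref{L:refine}, the skew map $K-K_0$ takes values in the complex line orthogonal to $P$. So it lies in $\fu(n)$. Lemma \ref{L:exchange}, applied to $P\in W^{n-1}$ and $\fa=\fu(n)$, shows that $\F$ is homogeneous.

\emph{Step 5: the case $\K=\R$, $d=5$.}
By Lemma \ref{L:leonard}, $\SU(3)$ is tangent to $\F_{P'}$. So $\SU(2)$ is tangent to $\F_P^1$ on $\R^5=\R\oplus\C^2$, and by Step 1 its orbits are the leaves.

After a linear substitution we may take $P$ orthonormal. The orthonormal $(j-1)$-frames form a simply connected leaf. Transports therefore give a unit vector $v(P)$ in the fixed line of $\R^5$, continuous in $P$. The leaves of $\F^j$ among the orthonormal $j$-frames are the level sets of
\[\varphi(x_1,\dots,x_j)=\langle v(x_1,\dots,x_{j-1}),x_j\rangle\in[-1,1].\]
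The group $\SO(j)$ permutes these leaves. A compact connected group acts trivially on an interval, so $\varphi$ is $\SO(j)$-invariant. Extend $\varphi$ to $W^j$ by $\varphi(XM)=\det(M)\varphi(X)$ for $\det M\geq0$. The extension is linear in $x_j$, and so by $\SO(j)$-invariance it is an alternating multilinear form. By Theorem \ref{T:cross}, $(j,n)$ is $(3,7)$ or $(4,8)$, and the stabilizer $H$ of $\varphi$ is $G_2$ or $\Spin(7)$.

The generic leaves of $\F^j$ have dimension $14$ or $21$, which is $\dim H$. Consider an orthonormal $j$-frame with $|\varphi|<1$, together with the $j$ cross products of its $(j-1)$-element subsets. Up to signs, the Gram matrix of these vectors is
\[\begin{pmatrix}I&\varphi I\\ \varphi I&I\end{pmatrix}.\]
So they span a space of dimension $2j\geq n-1$. It follows that the generic $H$-orbits in $W^k$ have dimension $\dim H$. It also follows that the inner products and the values of $\varphi$ have generic common level sets of dimension at most $\dim H$. These level sets contain both the $H$-orbits and the leaves of $\F$. Hence $\F$ is the orbit decomposition of $H$.
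\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:spheres}]
It remains to treat $G=\Spin(9)$ on $W=\Oc^2$. This group is defined by the Clifford system
\[S_{(t,w)}(u,v)=(tu+wv,\ \bar wu-tv),\qquad (t,w)\in\R\oplus\Oc,\]
with Hopf map $\psi(u,v)=(|u|^2-|v|^2,2u\bar v)$. Up to $G$ and scaling, a generic pair $P=(x,y)$ has $x=(1,0)$ and $y=(\alpha,\beta)$, with $\alpha\in\C\setminus\R$ and $\beta>0$. Its leaf is $\Spin(9)/\SU(3)$, of dimension $28$.

The polynomials $\langle\psi(sx+ty),\psi(z)\rangle$ are basic, and the vectors $\psi(sx+ty)$ span $\R\oplus\C$. So $J(\F_P^1)$ contains $S_{(t,w)}$ for all $(t,w)\in\R\oplus\C$. Applying these operators to $x$, we see that $\F_P^1$ fixes $\C^2\subset\Oc^2$. On the complement $\C^3\oplus\C^3$ they give all Hermitian products. By Lemma \ref{L:regroup}, $\F_P$ refines the action of $\U(3)$, and $G_{\F_P}\subset\U(3)$.

Now rotate $\im\alpha$ through a $6$-sphere in $\im\Oc$. Transports intertwine the operators $S_{\psi(sx+ty)}$. So they respect the first summands $\C^3$, which form the bundle $TS^6$. By Lemma \ref{L:section}, $G_{\F_P}$ is transitive on $S^5$, and hence contains $\SU(3)$. Thus $\F_P$ is homogeneous, and the generic leaves of $\F$ have dimension at least $28+8=\dim G$.

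If $k\geq4$, then $\g(P)\subset\g_{\F^2}$. So $\F$ refines the action of $G$, and the two agree by dimension. Let $k=3$. The polynomials on $W^3$ used above to fix $\C^2$ and the Hermitian products are basic and $G$-invariant. Together with the invariants of pairs, they have generic level sets of dimension at most $28+8$. Again the leaves are the $G$-orbits.
\end{proof}

\section{Tensor products}\label{S:tensor}

\begin{proposition}\label{P:tensor}
Let $W=\K^{a\times b}$ with $b\geq2$, where $a\geq2b+3$, $a\geq 2b+1$, $a\geq 2b$ for $\K=\R,\C,\HH$ respectively. Let $\F$ be $k$-fold over $W$ with $k\geq3$. Suppose that $G=G_{\F^1}$ equals $\U_\K(a)\cdot G'$, where $G'\subset\U_\K(b)$ acts on the right. Then $\F$ is homogeneous.
\end{proposition}
\begin{proof}
We identify $W^k$ with $\K^{a\times N}$, where $N=kb$. We write $\Lambda_X\subset\K^a$ for the column span of a matrix $X$.

\emph{Step 1: $\F$ refines the action of $G$.}
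Let $P=(x,y)$ be generic. Since $\g(P)\subset\g$, every $G$-invariant polynomial on $W^2$ is basic. Call a $G$-equivariant polynomial map $\chi\colon W^2\to W$ a \emph{covariant} if $\langle\chi(x,y),z\rangle$ is basic.

By polarization, the partial gradients of invariants are covariants. Examples are $x$, $y$, $yx^*y$ and $xy^*x$. Moreover $\re\tr(v^*vz^*z)$ is basic for $v=sx+ty$. Hence covariants are closed under right multiplication by
\[x^*x,\qquad y^*y,\qquad x^*y+y^*x.\]
We claim that the values of covariants at $P$ include all of $(\Lambda_P)^b$.

After conjugating by a unitary matrix, $x^*x$ is diagonal with distinct entries, and the first row of $y^*y$ has real non-zero entries. The three matrices then generate the algebra $\K_0^{b\times b}$, where $\K_0\subset\K$ is generated by their entries. We have $\K_0=\K$, which proves the claim, unless $\K=\HH$ and $b=2$. In that case $\K_0\cong\C$. Write $x^*y=m_0+\mathbf{j}m_1$ with $m_0,m_1\in\C^{2\times2}$. The matrix $m_1$ comes from the skew-Hermitian part of $x^*y$, so it is a generic symmetric matrix, and it is invertible. The covariants $yx^*y$ and $xy^*x$ therefore supply $y\mathbf{j}$ and $x\mathbf{j}$. This proves the claim, and so $\F_P^1$ fixes $(\Lambda_P)^b$.

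The matrices $x^*x$, $x^*y$, $y^*x$ generate the real algebra $\K^{b\times b}$. So every Hermitian matrix is the value at $P$ of a Hermitian polynomial expression $S$ in them. The invariant $f=\re\tr(y^*yS)$ satisfies
\[f(x,y+e)-f(x,y)=\re\tr(e^*eS)\qquad\text{for }e\in(\Lambda_P^\perp)^b.\]
By Lemma \ref{L:regroup}, $\F_P$ refines the action of $\U_\K(a-2b)\subset G$. Step 1 now follows from Lemma \ref{L:gP}.

\emph{Step 2: invariance under column operations.}
On a Zariski open set, the subspace
\[\fk(X)=\{\xi\in\g\mid\xi X\in T_X\F\}\]
depends smoothly on $X=(x_1,\dots,x_k)$. Take distinct indices $l,m,m'$ and a covariant $\chi$. Consider the vector field that moves $x_l$ with velocity $\chi(x_m,x_{m'})$. It is a partial gradient of a basic polynomial, so it preserves the algebra of basic polynomials and the generic tangent distribution of $\F$. It also commutes with $G$. Hence $\fk$ is constant along it.

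By Step 1, these fields span all variations $\dot x_l=x_m\alpha$ with $l\neq m$ and $\alpha\in\K^{b\times b}$. The off-diagonal blocks generate $\mathfrak{sl}_N(\K)$. So $\fk(XM)=\fk(X)$ for $M\in\operatorname{SL}_N(\K)$ near the identity.

\emph{Step 3: $C_a$ is tangent to $\F$, unless $\K=\R$ and $a\leq8$.}
Choose $j\in\{1,2\}$ with $a-j$ even. Let $x_1=\sum_i\sigma_iu_iw_i^*$ be the singular value decomposition, and put
\[p=\sum_{i\leq j}\sigma_iu_iw_i^*.\]
Then $x_1\in\nu_p$, since $px_1^*$ and $x_1^*p$ are Hermitian. We have $\g_p=\fc_{a-j}\oplus\fz$, where the semisimple part of $\fz$ embeds in $\fu_\K(1)^j\oplus\fu_\K(b-j)$. There is no non-zero homomorphism $\fc_{a-j}\to\fz$. Apply Lemma \ref{L:leonard} to the subbundle of Lemma \ref{L:normal}, over the sphere obtained by rotating $u_j$. We conclude that $\fk(X)$ contains the copy $\fc(\Lambda_p^\perp)$ of $\fc_{a-j}$ that acts on $\Lambda_p^\perp$.

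Replace $X$ by $XM$ as in Step 2. The first block then varies in an open subset of $(\Lambda_X)^b$. Hence $\fk(X)\supset\fc(\Lambda^\perp)$ for an open set of $j$-dimensional subspaces $\Lambda\subset\Lambda_X$, and by analyticity for all of them.

Let $\xi\in\fc_a$ be orthogonal to all these subalgebras. Since $\dim_\K\Lambda_X\geq j+2$, any two vectors $e,e'\in\K^a$ are orthogonal to some such $\Lambda$. So $e^*\xi e'=0$ whenever $e^*e'=0$. This makes $\xi$ a central scalar, and hence zero. Thus $\fc_a\subset\fk(X)$.

\emph{Step 4: if $C_a$ is tangent to $\F$, then $\F$ is homogeneous.}
For a generic tuple $P$ of at least two matrices, $G_P^0$ is the group $\U_\K(\Lambda_P^\perp)$, because $x^*x$, $x^*y$ and $y^*x$ generate $\K^{b\times b}$. So $\F_P$ is homogeneous for generic $P\in W^{k-1}$, by Step 1 and Lemma \ref{L:regroup}. The generic stabilizer in $\g$ of a point of $W^k$ is zero if $N\geq a$. If $N<a$, it lies in $\fu_\K(a)$. In that case $\U_\K(a)$ has the same orbits as $C_a$, so $\fu_\K(a)\subset\g_\F$. Lemma \ref{L:exchange} applies with $j=k-1$.

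\emph{Step 5: the cases $\K=\R$, $b=2$, $a\in\{7,8\}$.}
Let $a=7$. By Step 1, $\F_{(x,y)}$ is, up to a trivial factor, a $2(k-2)$-fold foliation $\mathcal E$ over $\R^3$. By Theorem \ref{MT:doubling}, $\mathcal E^1$ is given by $1$, $\SO(2)$ or $\SO(3)$. In the first two cases $\mathcal E$ is homogeneous by Lemma \ref{L:planes}. In the third, $G_{\mathcal E_e}=\SO(2)$ for $e\neq0$, because $TS^2$ is non-trivial. So $\mathcal E$ is given by $\SO(3)$, by Lemma \ref{L:gP}. The generic stabilizer in $\g$ of a point of $W^3$ is zero, and Lemma \ref{L:exchange} applies with $j=2$.

Let $a=8$. For generic $x$ we have $G_x^0=\SO(6)$. By Step 1, $\F_x$ is, up to a trivial factor, a $2(k-1)$-fold foliation over $\R^6$. By Lemma \ref{L:leonard}, $\SU(3)$ is tangent to it. By Theorem \ref{MT:spheres}, it is homogeneous, and $L=G_{\F_x}$ is $\SO(6)$, $\U(3)$ or $\SU(3)$. The dimension of the leaves distinguishes these cases, so the same case occurs for all generic $x$.

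If $L=\SO(6)$, then $\fk(X)\supset\fc(\Lambda_{x_1}^\perp)$, and the rest of Steps 3 and 4 applies with $j=2$. Otherwise, for generic $y$, the slice $\F_{(x,y)}$ is given by the group $L_y^0$, which is trivial or a circle. A compact connected linear group with orbits of dimension at most one has dimension at most one. So $\g_{\F_{(x,y)}}=\fl_y\subset\g(x)$. Both $\g(x)$ and $\g(x,y)\supset\g(x)$ surject onto $T_{(x,y)}\F^2$, and hence they are equal. By symmetry $\g(x)=\g(y)$. Thus $\g(x)=\g_\F$, and $\F$ is homogeneous by Lemma \ref{L:gP}.
\end{proof}

\section{Isotypical components}\label{S:main}

One exceptional representation remains.

\begin{proposition}\label{P:F4}
Let $\F$ be $k$-fold over $W=\R^{26}$, with $k\geq3$ and $G_{\F^1}=F_4$. Then $\F$ is the orbit decomposition of $F_4$.
\end{proposition}
\begin{proof}
A principal orbit $F_4/\Spin(8)$ contains a sphere $\Spin(9)/\Spin(8)$. By Lemma \ref{L:leonard}, $G_{\F_x}=\Spin(8)$ for generic $x$. By Lemma \ref{L:gP}, $\g(x)=\mathfrak f_4$, so $F_4$ is tangent to $\F$.

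Identify $W$ with the traceless part of $H_3(\Oc)$. Up to $F_4$, a generic pair $P=(x,y)$ has $x$ diagonal, $y_{12},y_{13}\in\R\setminus\{0\}$, and $y_{23}\in\C\setminus\R$. Its stabilizer contains $\SU(3)\subset G_2$. Polarizing the cubic invariant shows that $J(\F_P^1)$ contains the Jordan multiplications by $x$ and $y$, followed by projection to $W$.

The fixed space of $\F_P^1$ contains $y$ and the diagonal matrices. Multiplication by $x$ separates the three off-diagonal entries. Multiplication by $y$ then produces a second, independent complex number in each entry. So the fixed space contains the traceless part of $H_3(\C)$.

The complement consists of the entries $z_{12},z_{23},z_{31}\in\C^\perp\cong\C^3$. On it, the two operators show that the squared norms of these entries are basic, and so are
\[\langle z_{23},z_{31}\rangle,\qquad\langle z_{12},z_{23}\rangle,\qquad\langle y_{23}z_{31},z_{12}\rangle.\]
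The first two make the foliation $3$-fold over $\C^3$. The third then gives the imaginary part of a Hermitian product. Since $\SU(3)$ is tangent to $\F_P$, Lemma \ref{L:regroup} shows that $\F_P$ is homogeneous. As $\g(P)\subset\mathfrak f_4$, the foliation $\F$ refines the action of $F_4$, by Lemma \ref{L:gP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:main}]
We may assume that $V$ is a single isotypical component. By \cite[Section 3]{MR}, $J(\F)=H_k(\K)$, acting on $V$ in the standard way. The subalgebra $H_k(\R)$ exhibits $\F$ as a $k$-fold foliation over an irreducible invariant subspace $W$. By Theorem \ref{MT:doubling}, $\F^1$ is the orbit decomposition of $G=G_{\F^1}$, which acts irreducibly.

If $2q_W\geq q_\g$, we apply Theorem \ref{MT:large}. Otherwise there is a simple ideal $\fc\subset\g$ on which $2q_W<q_\fc$, because the centre and the simple ideals are mutually orthogonal for both forms. As a $\fc$-module, $W$ is a sum of $b$ copies of one irreducible real module $W_0$, of type $\K$. The complementary ideal acts through $\fu_\K(b)$. The module $W_0$ occurs in the table of Theorem \ref{T:index}, and $b$ times its index is less than $1/2$.

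Suppose that $b=1$. Then either $G$ is transitive on the unit sphere, or $G=F_4$. These cases are Theorem \ref{MT:spheres} and Proposition \ref{P:F4}.

Suppose that $b\geq2$. The only non-classical possibility is $\fc=\mathfrak{spin}(7)$ with $b=2$. It does not occur, because $\Spin(7)$ and $\SO(8)$ have the same orbits on $(\R^8)^2$, so that $G$ would contain $\SO(8)$. Hence $\fc=\fc_a$ and $W=\K^{a\times b}$, where $a$ and $b$ satisfy the inequalities of Proposition \ref{P:tensor}. Since $a>b$, the groups $C_a$ and $\U_\K(a)$ have the same orbits on $W$. So $G\supset\U_\K(a)$, and Proposition \ref{P:tensor} applies.

Thus $\F$ is homogeneous. The group $G_\F$ acts diagonally on $W^k$, and its orbits on $W$ are the leaves of $\F^1$. So it acts irreducibly on $W$.
\end{proof}

\appendix
\section{Compact groups and spheres}\label{A:groups}

\begin{theorem}[Montgomery--Samelson, Borel; see {\cite[7.13]{Besse}}]\label{T:transitive}
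The compact connected linear groups that are transitive on the unit sphere are
\[\SO(n),\quad\SU(n),\quad\Sp(n),\quad G_2,\quad\Spin(7),\quad\Spin(9),\]
acting on $\R^n$, $\C^n$, $\HH^n$, $\R^7$, $\R^8$, $\R^{16}$, together with the extensions $\U(n)$, $\Sp(n)\U(1)$ and $\Sp(n)\Sp(1)$.
\end{theorem}

The \emph{index} of a real representation $W$ of a compact simple Lie algebra $\fc$ is the ratio $q_W/q_\fc$. The following list is read off from the table of complex irreducible representations of index less than one in \cite{AVE}. The index doubles when a representation of complex or quaternionic type is regarded as real.

\begin{theorem}[\cite{AVE}]\label{T:index}
Up to automorphisms, every non-trivial irreducible real representation of index less than $1/2$ occurs in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
\fc&\so(a)&\mathfrak{su}(a)&\mathfrak{sp}(a)&\g_2&\mathfrak{spin}(7)&\mathfrak{spin}(9)&\mathfrak f_4\\ \hline
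W&\R^a&\C^a&\HH^a&\R^7&\R^8&\R^{16}&\R^{26}\\
\text{index}&\frac1{a-2}&\frac1a&\frac1{a+1}&\frac14&\frac15&\frac27&\frac13
\end{array}
\]
\end{theorem}

By the table, every group that is transitive on $S^m$ with $m\geq3$ has a simple ideal for which $\R^{m+1}$ has index less than one. For $\SO(4)$, take an ideal $\mathfrak{sp}(1)$.

\begin{theorem}[\cite{BrownGray}]\label{T:cross}
Let $\varphi$ be an alternating $j$-form on $\R^n$, with $3\leq j<n$, whose contraction with every orthonormal $(j-1)$-frame has length one. Then either $(j,n)=(3,7)$ and the stabilizer of $\varphi$ is $G_2$, or $(j,n)=(4,8)$ and the stabilizer is $\Spin(7)$.
\end{theorem}

\begin{theorem}[\cite{Adams}]\label{T:adams}
If $\delta\in\{1,2,4\}$ and $r$ is odd, then $S^{\delta r-1}$ does not carry $\delta$ pointwise independent vector fields.
\end{theorem}

\begin{lemma}\label{L:section}
Suppose that the structure group of a Euclidean vector bundle over $S^D$ reduces to a compact group $L$ that is not transitive on the unit sphere of the fibre. Then the bundle has a nowhere zero section.
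\end{lemma}
\begin{proof}
Let $c\colon S^{D-1}\to L$ be a clutching map, and let $v$ be a unit vector. The map $u\mapsto c(u)v$ into the unit sphere is not surjective. So it extends over the disc.
\end{proof}

\begin{theorem}[\cite{Leonard}]\label{T:leonard}
Let $r$ be even. The bundle $C_{r+1}\to C_{r+1}/C_r$ has no reduction to a proper closed connected subgroup of $C_r$, except for the subgroups $\SU(3)$ and $\U(3)$ of $\SO(6)$.
\end{theorem}

We use this theorem in the following form.

\begin{lemma}\label{L:leonard}
Let $r$ be even, with $r\geq4$ if $\K=\R$. Let $G$ be a compact group containing $C_{r+1}$, or a finite cover of it, whose orbit through $p$ is the sphere $C_{r+1}/C_r$. Assume that $\g_p=\fc_r\oplus\fz$ is a sum of ideals, and that there is no non-zero homomorphism $\fc_r\to\fz$. If $G\to Gp$ has a principal subbundle with closed structure group $L$, then $\fl\supset\fc_r$, unless $C_r=\SO(6)$. In that case the projection of $\fl$ to $\so(6)$ contains $\mathfrak{su}(3)$.
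\end{lemma}
\begin{proof}
Let $D\geq4$ be the dimension of the sphere. Over the sphere, the bundle $G\to Gp$ is induced from the bundle of Theorem \ref{T:leonard}, or from its cover. Its clutching class lies in the image of $\pi_{D-1}(L)$. The group $\pi_{D-1}$ of a compact Lie group is that of the simply connected cover of its semisimple part. We may therefore project along $\fz$. It follows that the bundle of Theorem \ref{T:leonard} reduces to the connected subgroup whose Lie algebra is the projection of $[\fl,\fl]$.

Outside the exceptional case, this projection is all of $\fc_r$. Since $\fl$ is compact, it then contains the graph of a homomorphism $\fc_r\to\fz$, and this homomorphism is zero.
\end{proof}

\end{document}
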